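\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}

\begin{document}

\title{On the embedding of convex-like structures into Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Capraro and Fritz that Brown's
convex-like structures are the closed convex subsets of Banach spaces. The norm
is defined by an explicit formula on differences of finitely supported
probability measures, and one telescoping estimate shows that this formula is
unambiguous. No cancellation law and no prior embedding theorem is needed.
\end{abstract}

\maketitle

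\section{Introduction}

Convex-like structures are metric spaces in which one can form convex
combinations. Brown~\cite{Br} introduced them in his work on
$\mathrm{II}_1$-factors, where they arise without any visible ambient vector
space. Capraro and Fritz~\cite[Theorem~9]{CF} showed that each of them is
nevertheless a closed convex subset of a Banach space.

We know of two proofs, and both embed the space into a vector space before
constructing a norm. Capraro and Fritz pass to binary axioms, derive a
cancellation law with the help of a lemma going back to Neumann~\cite{Ne}, and
apply Stone's embedding theorem~\cite{St}. They then show that the metric is
uniform on lines and translation invariant, and extend it to the affine hull.
Thuan~\cite[Section~3]{Th}, who found the result independently, proves a metric
cancellation law, applies \'Swirszcz's version of Stone's theorem, extends the
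metric to a cone, and concludes by the embedding theorem of
R{\aa}dstr\"om~\cite{Ra}.

Here we show that the algebraic embedding can be left out, together with the
cancellation law which it requires. The finitely supported probability measures
on the space already form a convex subset of a vector space, and the distance
between barycenters is a pseudometric on this set. A single estimate
(Lemma~\ref{parallel}) shows that it comes from a seminorm. Dividing by the
null space of this seminorm then imposes all the affine relations at once, and
injectivity is automatic because distances are preserved. The only result that
we take for granted is that a normed space has a completion.

Several ingredients are borrowed. Describing abstract convexity by a barycenter
map is standard, see~\cite{Fr}. For metrics on convex subsets of vector spaces,
the content of Lemma~\ref{parallel} appears, in two steps, in the proof
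of~\cite[Lemma~8]{CF}, and so does the device of moving one segment slightly
towards another. Using one relation $n$ times and then dividing by $n$ is the
idea of R{\aa}dstr\"om's cancellation lemma~\cite{Ra}. Norms on spaces of
differences are obtained from metrics in~\cite{Ra} and by
Rieffel~\cite[Theorem~9.7]{Ri}. What we add is the one-step proof of
Lemma~\ref{parallel}, and the observation that this lemma, applied to measures
instead of points, gives the whole theorem.

\section{Convex-like structures and barycenters}

We use the definition in the form given in~\cite{CF}, which does not require
the space to be bounded. Let $\mathrm{Prob}_n$ denote the set of probability
vectors $p=(p_1,\ldots,p_n)$.

\begin{defin}[{\cite{Br,CF}}]\label{convex-like}
A \emph{convex-like structure} is a complete metric space $(X,d)$ with
continuous maps $\gamma_p\colon X^n\to X$, one for each $n\geq1$ and
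$p\in\mathrm{Prob}_n$, which satisfy the following for all choices of
arguments:
\begin{enumerate}[label={\normalfont($\gamma.\arabic*$)}]
\item\label{perm}
$\gamma_p(x_1,\ldots,x_n)=
\gamma_{(p_{\pi(1)},\ldots,p_{\pi(n)})}(x_{\pi(1)},\ldots,x_{\pi(n)})$
for every permutation $\pi$;
\item\label{merge}
$\gamma_p(x_1,x_1,x_3,\ldots,x_n)=
\gamma_{(p_1+p_2,p_3,\ldots,p_n)}(x_1,x_3,\ldots,x_n)$;
\item\label{dirac}
$\gamma_p(x_1,\ldots,x_n)=x_i$ whenever $p_i=1$;
\item\label{metric}
$d(\gamma_p(x_1,\ldots,x_n),\gamma_p(y_1,\ldots,y_n))\leq\sum_i p_i\,d(x_i,y_i)$;
\item\label{assoc}
for $\lambda\in[0,1]$ and $q\in\mathrm{Prob}_m$,
\[
\gamma_{(\lambda,1-\lambda)}
\bigl(\gamma_p(x_1,\ldots,x_n),\gamma_q(y_1,\ldots,y_m)\bigr)
=\gamma_{(\lambda p,(1-\lambda)q)}(x_1,\ldots,x_n,y_1,\ldots,y_m)\:.
\]
\end{enumerate}
\end{defin}

Fix such an $X$, which we may assume to be nonempty. Let $P$ be the set of
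finitely supported probability measures on $X$, a convex subset of the vector
space $\mathbb R^X$, and let $\delta_x$ be the point mass at $x$. We define the
\emph{barycenter map} $b\colon P\to X$ by
\[
b\Bigl(\sum_{i=1}^n p_i\delta_{x_i}\Bigr)=\gamma_p(x_1,\ldots,x_n)\:.
\]
The right-hand side depends only on the measure. Indeed, \ref{perm}
and~\ref{merge} allow us to reorder the points and to merge repeated ones,
while~\ref{assoc} and~\ref{dirac} allow us to delete a point of weight zero:
\[
\gamma_{(p,0)}(x_1,\ldots,x_n,y)
=\gamma_{(1,0)}\bigl(\gamma_p(x_1,\ldots,x_n),\gamma_{(1)}(y)\bigr)
=\gamma_p(x_1,\ldots,x_n)\:.
\]
These moves reduce any representation of a measure to the one which lists each
point of its support once.

Now consider the pseudometric
\[
D(\mu,\nu)=d(b(\mu),b(\nu))
\]
on $P$. Axiom~\ref{assoc} says that
$b(\lambda\mu+(1-\lambda)\mu')=\gamma_{(\lambda,1-\lambda)}(b(\mu),b(\mu'))$.
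Hence~\ref{metric} gives
\begin{equation}\label{convexity}
D\bigl(\lambda\mu+(1-\lambda)\mu',\,\lambda\nu+(1-\lambda)\nu'\bigr)
\leq\lambda D(\mu,\nu)+(1-\lambda)D(\mu',\nu')
\end{equation}
for all $\mu,\mu',\nu,\nu'\in P$ and $\lambda\in[0,1]$.

\section{Isometric embeddings into Banach spaces}

The main point is that parallel segments in $P$ have proportional lengths.

\begin{lem}\label{parallel}
Let $\mu,\nu,\alpha,\beta\in P$ and $s,t>0$. If $s(\mu-\nu)=t(\alpha-\beta)$,
then $sD(\mu,\nu)=tD(\alpha,\beta)$.
\end{lem}

\begin{proof}
By symmetry it suffices to prove ``$\leq$'', and after dividing by $s$ we may
assume $s=1$. For an integer $n\geq1$, put $\varepsilon=t/(n+t)$ and consider
the following points of $P$ (Figure~\ref{chain}):
\[
\sigma_k=\nu+\tfrac kn(\mu-\nu)\:,\qquad
\rho_k=(1-\varepsilon)\sigma_k+\varepsilon\beta\:,\qquad k=0,\ldots,n\:.
\]
For $k<n$ we have
$\rho_{k+1}-\rho_k=(\mu-\nu)/(n+t)=\varepsilon(\alpha-\beta)$, that is,
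\[
\rho_{k+1}=(1-\varepsilon)\sigma_k+\varepsilon\alpha\:.
\]
So each step of the chain $\nu,\rho_0,\rho_1,\ldots,\rho_n,\mu$ changes only a
summand of weight $\varepsilon$: the first step replaces $\nu$ by $\beta$, each
of the next $n$ replaces $\beta$ by $\alpha$, and the last replaces $\beta$ by
$\mu$. By the triangle inequality and~\eqref{convexity},
\[
D(\nu,\mu)\leq
\varepsilon D(\nu,\beta)+n\varepsilon D(\beta,\alpha)+\varepsilon D(\beta,\mu)\:.
\]
As $n\to\infty$, we have $\varepsilon\to0$ and $n\varepsilon\to t$, and the
claim follows.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\coordinate (N) at (0,0);
\coordinate (M) at (6,0);
\coordinate (B) at (2,2.4);
\coordinate (A) at (5,2.4);
\coordinate (S) at (1.5,0);
\coordinate (R0) at (0.667,0.8);
\coordinate (R1) at (1.667,0.8);
\coordinate (R2) at (2.667,0.8);
\coordinate (R3) at (3.667,0.8);
\coordinate (R4) at (4.667,0.8);
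\draw (N)--(M) (B)--(A);
\draw[dotted] (N)--(B)--(M);
\draw[dashed] (B)--(S)--(A);
\draw[very thick] (N)--(R0)--(R4)--(M);
\foreach \q in {N,M,B,A,S,R0,R1,R2,R3,R4} \fill (\q) circle (.05);
\node[below] at (N) {$\nu$};
\node[below] at (M) {$\mu$};
\node[below] at (S) {$\sigma_k$};
\node[above] at (B) {$\beta$};
\node[above] at (A) {$\alpha$};
\node[above left] at (R0) {$\rho_0$};
\node[above left] at (R1) {$\rho_k$};
\node[below right] at (R2) {$\rho_{k+1}$};
\node[above right] at (R4) {$\rho_n$};
\end{tikzpicture}
\caption{The chain from $\nu$ to $\mu$, drawn for $t=2$ and $n=4$.}
\label{chain}
\end{figure}

\begin{teo}[{\cite[Theorem~9]{CF}}]\label{banach}
For every convex-like structure $X$ there is an isometry $j$ of $X$ onto a
closed convex subset of a real Banach space such that
\[
j(\gamma_p(x_1,\ldots,x_n))=\sum_{i=1}^n p_i\,j(x_i)
\]
for all $n\geq1$, $p\in\mathrm{Prob}_n$ and $x_1,\ldots,x_n\in X$.
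\end{teo}

\begin{proof}
On the set $V=\{t(\mu-\nu): t>0,\ \mu,\nu\in P\}\subseteq\mathbb R^X$, put
\[
\|t(\mu-\nu)\|=tD(\mu,\nu)\:.
\]
This is well defined by Lemma~\ref{parallel}. For $v\in V$ and $c\in\mathbb R$
we have $cv\in V$ and $\|cv\|=|c|\,\|v\|$; for $c<0$ exchange $\mu$ and $\nu$,
and for $c=0$ take $\mu=\nu$. The identity
\[
s(\mu-\nu)+t(\mu'-\nu')
=(s+t)\Bigl(\frac{s\mu+t\mu'}{s+t}-\frac{s\nu+t\nu'}{s+t}\Bigr)
\]
shows that $V$ is closed under addition and, by~\eqref{convexity}, that
$\|\cdot\|$ is subadditive. Thus $V$ is a seminormed vector space.

Let $E$ be the completion of the normed space $V/\{v:\|v\|=0\}$. Fix $o\in X$,
and let $j(x)\in E$ be the class of $\delta_x-\delta_o$. For $x\in X$ and
$\mu=\sum_i p_i\delta_{x_i}\in P$ we get
\[
\Bigl\|j(x)-\sum_{i=1}^n p_i\,j(x_i)\Bigr\|
=\|\delta_x-\mu\|=D(\delta_x,\mu)=d\bigl(x,\gamma_p(x_1,\ldots,x_n)\bigr)\:.
\]
For $n=1$, this says that $j$ is an isometry. For $x=\gamma_p(x_1,\ldots,x_n)$,
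it says that $j$ preserves convex combinations. Therefore $j(X)$ is convex, and
it is closed because it is complete.
\end{proof}

\begin{rem}
Completeness enters only in the last sentence. Without it, the same proof
identifies $X$ with a convex subset of a normed space, as
in~\cite[Remark~10]{CF}.
\end{rem}

We close by recording what the argument says about convex sets in general. This
is the version of~\cite[Lemma~8]{CF} for pseudometrics.

\begin{cor}
Let $D$ be a pseudometric on a nonempty convex subset $K$ of a real vector
space. There is a seminorm on the span of $K-K$ with $D(x,y)=\|x-y\|$ for all
$x,y\in K$ if and only if
\[
D\bigl(\lambda x+(1-\lambda)z,\,\lambda y+(1-\lambda)z\bigr)\leq\lambda D(x,y)
\qquad\text{for all }x,y,z\in K,\ \lambda\in[0,1]\:.
\]
\end{cor}

\begin{proof}
A seminorm satisfies this with equality. Conversely, the inequality
implies~\eqref{convexity}, by changing one summand at a time.
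Lemma~\ref{parallel} and the first paragraph of the proof of
Theorem~\ref{banach} use only~\eqref{convexity} and the convexity of $P$, so
they apply to $K$.
\end{proof}

\end{document}
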